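\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\sgn}{sgn}

\title[Short Proofs of Projection Inequalities]
{Short Proofs of Projection Inequalities\\ for $L_p$-Sums and Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fradelizi, Manui, Ndiaye, and Zvavitch recently showed that the strong
projection inequality for $L_p$-zonoids is false whenever $1<p<2$ and
$n\geq2$, while its weak form is true in the plane for $1\leq p\leq2$.
We give short proofs of both results. The counterexample comes from one
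first-order estimate at the ball of $\ell_q^n$ and works in all dimensions
at once. The planar inequality comes from an inclusion between Steiner
symmetrals, and the sharp duality-map estimate behind it is reduced to a
tangent-line inequality.

We also reprove their two theorems on sums of powers of determinants. The
affirmative result in dimension three needs no case analysis, and all
the counterexamples can be checked by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Guided by an analogy with information theory, Dembo, Cover, and Thomas
\cite{DCT} asked whether the ratio of volume to surface area is
superadditive under Minkowski addition. Fradelizi, Madiman, Meyer, and
Zvavitch \cite{FMMZ} studied this question for zonoids, with the volume of
a hyperplane projection in place of the surface area. They proposed two
variants, one for $L_p$-sums and one for powers of determinants. These
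variants are the subject of the four theorems of Fradelizi, Manui, Ndiaye,
and Zvavitch \cite{FMNZ}.

The purpose of this paper is to give simpler proofs of all four theorems.
We know of no earlier proofs other than those of \cite{FMNZ}. No result of
that paper is assumed, and the only non-elementary tool that we quote is
Minkowski's first inequality.

\subsection{Volume inequalities}
A convex body is a nonempty compact convex set. We write $h_K$ for the
support function of $K$, $P_{u^\perp}$ for the orthogonal projection onto
$u^\perp$, and $|\cdot|$ for volume in $\R^n$ or in $u^\perp$, as
appropriate. A ratio with zero denominator is taken to be zero. For
$p\geq1$, Firey's sum \cite{F} of two convex bodies containing the origin
is given by
\[
 h_{K\oplus_pL}^p=h_K^p+h_L^p .
\]
Finite $L_p$-sums of segments $I_v=[-v,v]$ are called $L_p$-zonotopes, and
their Hausdorff limits are the $L_p$-zonoids.

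\begin{ques}\label{q:strong}
Do all $L_p$-zonoids $A,B\subset\R^n$ and all $u\in\s^{n-1}$ satisfy
\begin{equation}\label{eq:strong}
 \left(\frac{|A\oplus_pB|}{|P_{u^\perp}(A\oplus_pB)|}\right)^p
 \geq
 \left(\frac{|A|}{|P_{u^\perp}A|}\right)^p
 +\left(\frac{|B|}{|P_{u^\perp}B|}\right)^p\,?
\end{equation}
\end{ques}

For $p=1$, this is true in the plane \cite{B} and false for $n\geq3$
\cite{FHMNWZ}. It is true for $p=2$ and false for $p>2$ \cite{FMMZ}. The
first theorem of \cite{FMNZ} covers the other exponents.

\begin{theorem}\label{thm:strong}
Let $1<p<2$ and $n\geq2$. Then \eqref{eq:strong} fails for some
full-dimensional $L_p$-zonotopes $A,B\subset\R^n$ and some
$u\in\s^{n-1}$.
\end{theorem}

The original proof tilts a generator of a planar body, obtains an $o(t^p)$
estimate from Taylor bounds, dominated convergence, and Minkowski's first
inequality, and then lifts the example to $\R^n$. We keep Minkowski's
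inequality, but vary the weight of a generator instead of its direction.
The failure then appears in a first derivative, in every dimension.

\begin{ques}\label{q:weak}
Do all $L_p$-zonoids $A,B\subset\R^n$ and all $u\in\s^{n-1}$ satisfy
\begin{equation}\label{eq:weak}
 \frac{|A\oplus_pB|}{|P_{u^\perp}(A\oplus_pB)|}
 \geq\frac{|A|}{|P_{u^\perp}A|}\,?
\end{equation}
\end{ques}

For $p=1$, this holds exactly when $n\leq3$ \cite{B,FMMZ,FHMNWZ,Sk}. Again
it holds for $p=2$ and fails for $p>2$ \cite{FMMZ}. The second theorem of
\cite{FMNZ} answers the planar question. In our proof, $B$ need not be an
$L_p$-zonoid.

\begin{theorem}\label{thm:weak}
Let $1\leq p\leq2$. Then \eqref{eq:weak} holds for every $L_p$-zonoid
$A\subset\R^2$, every origin-symmetric convex body $B\subset\R^2$, and
every $u\in\s^1$.
\end{theorem}

This is the longest argument in \cite{FMNZ}, and we simplify both of its
parts. The analytic part is a sharp estimate for the duality map, proved
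there in an appendix by two explicit minimizations. We obtain it from one
tangent line to $|t|^p$. The geometric part passes there through Legendre
transforms, a differential inequality for chord lengths, a pointwise
description of the $L_p$-sum, and an induction on the generators of $B$.
We replace these steps by the chain of inequalities \eqref{eq:chain}
between support functions.

\subsection{Determinant inequalities}
Let $p>0$. For a finite sequence $\U=(u_1,\dots,u_N)$ in $\R^n$ and a
nonzero vector $v$, put
\[
 F=\sum_{|M|=n}|\det(u_M)|^p,\qquad
 F_v=\sum_{|M|=n-1}|\det(u_M,v)|^p,\qquad
 R_v(\U)=\frac{F}{F_v},
\]
where $M\subset\{1,\dots,N\}$ and $u_M=(u_i)_{i\in M}$. If $v$ is a unit
vector, then $|\det(u_M,v)|=|\det(P_{v^\perp}u_i)_{i\in M}|$, so $R_v$ is
the ratio considered in \cite{FMMZ,FMNZ}. The length of $v$ has no effect
on the next two questions, in which $\U\sqcup\W$ denotes concatenation.

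\begin{ques}\label{q:det-strong}
Is it always true that $R_v(\U\sqcup\W)\geq R_v(\U)+R_v(\W)$?
\end{ques}

\begin{ques}\label{q:det-weak}
Is it always true that $R_v(\U\sqcup\W)\geq R_v(\U)$?
\end{ques}

For $p=1$ and $p=2$, these are Questions~\ref{q:strong} and~\ref{q:weak}
for $L_p$-zonotopes. For $p>2$, both answers are negative \cite{FMMZ}. The
last two theorems of \cite{FMNZ}, with the previously known case $p=1$
included, read as follows.

\begin{theorem}\label{thm:det-strong}
For $0<p<2$, the inequality of Question~\ref{q:det-strong} holds when
$n=2$ and fails when $n\geq3$.
\end{theorem}

\begin{theorem}\label{thm:det-weak}
The inequality of Question~\ref{q:det-weak} holds when $n=3$ and
$0<p\leq1$. It fails when $n\geq3$ and $1<p<2$, and when $n\geq4$ and
$0<p<2$.
\end{theorem}

Section~\ref{sec:volume} contains the proofs of Theorems~\ref{thm:strong}
and~\ref{thm:weak}. Section~\ref{sec:det}, which is independent of it,
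contains those of Theorems~\ref{thm:det-strong} and~\ref{thm:det-weak}.

\section{Projection inequalities for
\texorpdfstring{$L_p$}{Lp}-zonoids}\label{sec:volume}

For $p>1$, let $q=p/(p-1)$.

\subsection{A counterexample to the strong
\texorpdfstring{$L_p$}{Lp} inequality}
Let $Q=I_{e_1}\oplus_p\dots\oplus_pI_{e_n}$. Then $h_Q=\|\cdot\|_p$, so
$Q$ is the unit ball of $\ell_q^n$. Let $S_Q$ be its surface area measure.
Minkowski's first inequality \cite[Theorem~7.2.1]{Schneider} states that
every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:minkowski}
 \left(\frac{|K|}{|Q|}\right)^{1/n}
 \leq\frac1{n|Q|}\int_{\s^{n-1}}h_K\,dS_Q,
\end{equation}
with equality for $K=Q$.

\begin{lemma}\label{lem:growth}
Let $1<p<2$ and $v=e_1+e_n$. There is $\gamma<2$ such that
\[
 |Q\oplus_pt^{1/p}I_v|^p\leq e^{\gamma t}|Q|^p,\qquad t\geq0.
\]
\end{lemma}

\begin{proof}
Let $d\nu=|Q|^{-1}h_Q^{1-p}\,dS_Q$, a multiple of Lutwak's $L_p$ surface
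area measure \cite{L}. It is invariant under permutations and sign changes
of the coordinates. The equality case of \eqref{eq:minkowski} gives
$\int\|\theta\|_p^p\,d\nu=n$, so $\int|\theta_i|^p\,d\nu=1$ for each $i$.
By symmetry and the concavity of $x\mapsto x^{p/2}$,
\begin{align*}
 \gamma:=\int|\theta_1+\theta_n|^p\,d\nu
 &=\int\frac{|\theta_1+\theta_n|^p+|\theta_1-\theta_n|^p}{2}\,d\nu\\
 &\leq\int(\theta_1^2+\theta_n^2)^{p/2}\,d\nu
 <\int\bigl(|\theta_1|^p+|\theta_n|^p\bigr)\,d\nu=2.
\end{align*}
The last inequality is strict because $p<2$ and
$\nu(\{\theta_1\theta_n\neq0\})>0$; indeed, the outer normal at
$x\in\partial Q$ is proportional to $(|x_i|^{q-1}\sgn x_i)_i$.

For $K=Q\oplus_pt^{1/p}I_v$, the concavity of $x\mapsto x^{1/p}$ gives
\[
 h_K(\theta)\leq
 h_Q(\theta)+\frac tp\,h_Q(\theta)^{1-p}|\theta_1+\theta_n|^p.
\]
Hence, by \eqref{eq:minkowski},
$(|K|/|Q|)^{1/n}\leq1+\gamma t/(np)\leq e^{\gamma t/(np)}$.
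\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $P=P_{e_n^\perp}$ and
$D=PQ=I_{e_1}\oplus_p\dots\oplus_pI_{e_{n-1}}$. For $t>0$ and
$v=e_1+e_n$, set
\[
 A=2^{-1/p}D\oplus_pI_{e_n},\qquad B=2^{-1/p}D\oplus_pt^{1/p}I_v,
\]
so that $A\oplus_pB=Q\oplus_pt^{1/p}I_v$. Linear maps commute with
$L_p$-sums. Thus $A$ and $B$ are images of $Q$ under triangular matrices,
while $PA$, $PB$, and $P(A\oplus_pB)$ are images of $D$ under diagonal
matrices. Taking determinants and using Lemma~\ref{lem:growth}, we find
\[
 \begin{array}{c|ccc}
  K & A & B & A\oplus_pB\\ \hline
  |K|^p/|Q|^p & 2^{1-n} & 2^{1-n}t & \leq e^{\gamma t}\\
  |PK|^p/|D|^p & 2^{1-n} & 2^{1-n}(1+2t) & 1+t
 \end{array}
\]
Therefore \eqref{eq:strong} with $u=e_n$ would imply
\[
 \frac{e^{\gamma t}}{1+t}\geq1+\frac{t}{1+2t}.
\]
At $t=0$, the two sides agree and have derivatives $\gamma-1$ and $1$.
Since $\gamma<2$, the inequality is false for small $t>0$.
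\end{proof}

\subsection{The weak \texorpdfstring{$L_p$}{Lp} inequality in the plane}
For $p>1$, let $\phi(t)=|t|^{p-1}\sgn t$. The gradient of $\|\cdot\|_p$ at
$x\neq0$ is the normalized duality map
$J(x)=\bigl(\phi(x_i/\|x\|_p)\bigr)_i$. For $p=2$, the next lemma is the
Dunkl--Williams inequality \cite{DW}; a related estimate appears in
\cite[Lemma~3.3]{CFL}. The sharp form and its reduction to
\eqref{eq:scalar} are due to \cite{FMNZ}. What is new is the proof of
\eqref{eq:scalar}.

\begin{lemma}\label{lem:duality}
Let $1<p\leq2$. For nonzero $x,y\in\R^m$,
\[
 \left\|\frac{J(x)+J(y)}2\right\|_q
 \leq\left(\frac{\|x+y\|_p}{\|x\|_p+\|y\|_p}\right)^{p-1}.
\]
\end{lemma}

\begin{proof}
It suffices to show that, for real $r,s,\lambda$ and
$z=\lambda r+(1-\lambda)s$,
\begin{equation}\label{eq:scalar}
 |z|^p\geq\left|\frac{\phi(r)+\phi(s)}2\right|^q
 +\Bigl(\lambda-\frac12\Bigr)\bigl(|r|^p-|s|^p\bigr).
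\end{equation}
Indeed, take $r=x_i/\|x\|_p$, $s=y_i/\|y\|_p$, and
$\lambda=\|x\|_p/(\|x\|_p+\|y\|_p)$, and sum over $i$. The last term sums
to zero, and $p/q=p-1$.

If $r=s$, then \eqref{eq:scalar} is an equality, so let $d=|r-s|/2>0$.
Changing the signs of both $r$ and $s$ if needed, assume that
$\mu=(r+s)/2\geq0$. The continuous function
\[
 g(t)=\frac{\phi(\mu+t)+\phi(\mu-t)}2,\qquad t\geq0,
\]
is nonnegative and non-increasing, because $|\mu-t|\leq\mu+t$ and
$\phi'(\tau)=(p-1)|\tau|^{p-2}$ for $\tau\neq0$. Define $c$ by
\[
 \phi(c)=\frac1d\int_0^dg(t)\,dt=\frac{|r|^p-|s|^p}{p(r-s)}.
\]
Then $0\leq g(d)\leq\phi(c)\leq g(0)=\phi(\mu)$, so $0\leq c\leq\mu$ and
$c^p\geq g(d)^q$. The tangent line to $|\cdot|^p$ at $c$ now gives
\[
 |z|^p\geq c^p+p\phi(c)(z-c)\geq g(d)^q+p\phi(c)(z-\mu).
\]
Since $z-\mu=(\lambda-\frac12)(r-s)$, this is \eqref{eq:scalar}.
\end{proof}

\begin{lemma}\label{lem:monotone}
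Let $1\leq p\leq2$ and $a,b\in\R^m$, and put
$N(t)=\frac12(\|ta+b\|_p+\|ta-b\|_p)$. Then the even function
$N(t)^p-|t|^p\|a\|_p^p$ is non-increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $p>1$ and that $ta\pm b$ never vanish
(append a coordinate $0$ to $a$ and a small nonzero coordinate to $b$). For
$t>0$, H\"older's inequality and Lemma~\ref{lem:duality} give
\[
 N'(t)=\left\langle\frac{J(ta+b)+J(ta-b)}2,a\right\rangle
 \leq\left(\frac{t\|a\|_p}{N(t)}\right)^{p-1}\|a\|_p.
\]
In other words, $(N^p)'(t)\leq pt^{p-1}\|a\|_p^p$.
\end{proof}

The Steiner symmetral of a convex body $K\subset\R^2$ is
\[
 SK=\Bigl\{\Bigl(x,\frac{y-y'}2\Bigr):(x,y),(x,y')\in K\Bigr\}.
\]
It is a convex body, symmetric about the horizontal axis, and $|SK|=|K|$.
The following description of its support function is standard; formulas of
this kind were used in the $L_p$ setting by Campi and Gronchi \cite{CG}.

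\begin{lemma}\label{lem:steiner}
Let $N_K(t,s)=\frac12\bigl(h_K(t+s,1)+h_K(t-s,-1)\bigr)$. Then
\[
 h_{SK}(t,1)=\inf_{s\in\R}N_K(t,s),\qquad t\in\R.
\]
\end{lemma}

\begin{proof}
Fix $t$, and consider the planar convex body
\[
 M=\bigl\{\tfrac12\bigl(x-x',\,t(x+x')+y-y'\bigr):
 (x,y),(x',y')\in K\bigr\}.
\]
Then $N_K(t,s)=h_M(s,1)$, and $\eta_0=h_{SK}(t,1)$ is the largest number
with $(0,\eta_0)\in M$. Thus $h_M(s,1)\geq\eta_0$ for all $s$. If
$\eta>\eta_0$, some linear functional is larger at $(0,\eta)$ than
anywhere on $M$. Its second coefficient is positive because
$(0,\eta_0)\in M$. Hence $h_M(s,1)<\eta$ for some $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Rotate so that $u=e_2$, and put $\alpha=h_A(e_1)$ and $\beta=h_B(e_1)$. We
may assume that $\alpha>0$. The projection of $A\oplus_pB$ is longer than
that of $A$ by the factor $\rho=(1+\beta^p/\alpha^p)^{1/p}$, so we must
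show that $|A\oplus_pB|\geq\rho|A|$.

If $K$ is an $L_p$-zonotope, then $h_K(x,y)=\|xa+yb\|_p$ for some
$a,b\in\R^m$. Lemma~\ref{lem:monotone}, applied to $a$ and $sa+b$, gives
\[
 N_K(\rho t,s)^p\leq N_K(t,s)^p+(\rho^p-1)h_K(e_1)^p|t|^p,
 \qquad s,t\in\R.
\]
This inequality passes to Hausdorff limits, so it holds for $K=A$. Also,
$N_B(t,s)\geq h_B(t,0)=\beta|t|$, since $h_B$ is convex and even. Therefore
\begin{equation}\label{eq:chain}
 \begin{aligned}
 N_A(\rho t,s)^p&\leq N_A(t,s)^p+\beta^p|t|^p\\
 &\leq N_A(t,s)^p+N_B(t,s)^p\leq N_{A\oplus_pB}(t,s)^p,
 \end{aligned}
\end{equation}
where the last step is the triangle inequality in $\ell_p^2$. Taking the
infimum over $s$, we get $h_{SA}(\rho t,1)\leq h_{S(A\oplus_pB)}(t,1)$ for
all $t$. Both symmetrals are symmetric about the horizontal axis, so, by
homogeneity and continuity of support functions,
\[
 \begin{pmatrix}\rho&0\\0&1\end{pmatrix}SA\subset S(A\oplus_pB).
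\]
Comparing areas completes the proof.
\end{proof}

\section{Inequalities for powers of determinants}\label{sec:det}

We begin with three observations, which are also used in \cite{FMNZ}.
First, $R_v(\U)$ is unchanged when an invertible linear map is applied to
both $\U$ and $v$.

Second, embed $\U$ and $v$ in $\R^{n+1}$ and append $k\geq1$ copies of
$e_{n+1}$ to $\U$. This multiplies both $F$ and $F_v$ by $k$. Appending
$e_{n+1}$ to each of $\U$ and $\W$ therefore carries a counterexample to
either question from $\R^n$ to $\R^{n+1}$.

Third, let $F_{vw}=\sum_{|M|=n-2}|\det(u_M,v,w)|^p$. Appending a vector $w$
to $\U$ changes $F/F_v$ into $(F+F_w)/(F_v+F_{vw})$. If $F_v=0$, the ratio
cannot decrease. If $F_v>0$, it does not decrease if and only if
\begin{equation}\label{eq:rayleigh}
 F\,F_{vw}\leq F_v\,F_w.
\end{equation}

\subsection{Failure of the strong inequality}

One example serves for the whole range $0<p<2$. It is obtained by
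projecting the unimodular configuration in $\R^4$ from \cite{FHMNWZ} and
changing the multiplicities.

\begin{proof}[Proof of the negative part of Theorem~\ref{thm:det-strong}]
Let $v=(1,1,1)\in\R^3$. For $j=1,2,3$, take $k_j$ copies of the block
$(e_j,e_j,e_j-v)$, and say that these vectors have type $j$. Let
$\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials of
$k=(k_1,k_2,k_3)$.

A pair of vectors contributes $1$ to $F_v$ if its types differ, and $0$
otherwise. Thus $F_v=9\sigma_2$. Two kinds of triples contribute to $F$.
A triple consisting of $e_j$, $e_j-v$, and a vector of type $i\neq j$ has
determinant $\pm1$, and there are $6k_j^2k_i$ of these. A triple with one
vector of each type, exactly $\ell$ of which have the form $e_j-v$, has
determinant $\pm(1-\ell)$. For $\ell=0,2,3$, there are $8\sigma_3$,
$6\sigma_3$, and $\sigma_3$ of these, respectively. Hence
\begin{equation}\label{eq:count}
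 F=6\sum_{i\neq j}k_j^2k_i+(14+2^p)\sigma_3
 =6\sigma_1\sigma_2-(4-2^p)\sigma_3,\qquad F_v=9\sigma_2.
\end{equation}
The sequences with $k=(1,0,1)$ and $k=(0,1,1)$ both have ratio $\frac43$.
Their concatenation has $k=(1,1,2)$ and ratio
$\frac83-\frac2{45}(4-2^p)<\frac83$.
\end{proof}

\subsection{The strong inequality in the plane}

We use Schoenberg's embedding \cite{Schoenberg}: for $0<p<2$ and
$a_1,\dots,a_N\in\R$, there are vectors $\xi_1,\dots,\xi_N$ in a Euclidean
space such that
\begin{equation}\label{eq:schoenberg}
 \|\xi_i-\xi_j\|^2=|a_i-a_j|^p.
\end{equation}
Indeed, by scaling, one can take for $\xi_j$ a fixed multiple of the
function $t\mapsto(1-\cos ta_j,\sin ta_j)$ in
$L_2\bigl((0,\infty),t^{-1-p}dt;\R^2\bigr)$. For weights $m_i>0$, the usual
formula for the variance then gives
\begin{equation}\label{eq:variance}
 \frac{\sum_{i<j}m_im_j|a_i-a_j|^p}{\sum_im_i}
 =\min_z\sum_im_i\|\xi_i-z\|^2,
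\end{equation}
and the minimum is attained at the weighted mean of the $\xi_i$. The next
proof is a geometric form of the Fourier argument in \cite{FMNZ}.

\begin{proof}[Proof of the positive part of Theorem~\ref{thm:det-strong}]
Let $v=e_2$. Suppose first that each vector of $\U\sqcup\W$ has the form
$x_i(1,a_i)$ with $x_i\neq0$, and put $m_i=|x_i|^p$. Each of the three
ratios is then given by \eqref{eq:variance}, with the sums taken over the
corresponding indices. The inequality follows because the minimum of a sum
is at least the sum of the minima.

In general, we may assume that $F_v>0$ for $\U\sqcup\W$, since otherwise
all three ratios vanish. Perturb the vectors and pass to the limit. Ratios
with nonzero denominator are continuous, and any other ratio is zero and
may be dropped from the right-hand side before taking the limit.
\end{proof}

\subsection{Failure of the weak inequality}

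\begin{proof}[Proof of the negative part of Theorem~\ref{thm:det-weak}]
Let $n=4$ and $0<p<2$. Take $v=e_4$ and $w=e_1+e_2+e_3-e_4$, and let $\U$
consist of the blocks $(e_j,e_j,e_j-v)$, $j=1,2,3$. Up to signs, a linear
map, and multiplicities, this is the configuration from \cite{FHMNWZ}
mentioned above. A nonzero term of $F_v$ uses one vector from each block.
A nonzero term of $F$ uses $e_j$ and $e_j-v$ from one block, and one vector
from each of the others. All these terms equal $1$, so $F_v=27$ and
$F=3\cdot2\cdot9=54$. Projection along $w$ onto $\R^3$ sends $v$ to
$(1,1,1)$, so \eqref{eq:count} with $k=(1,1,1)$ gives $F_w=50+2^p$ and
$F_{vw}=27$. Since $50+2^p<54$, inequality \eqref{eq:rayleigh} fails.

For $n=3$ and $1<p<2$, we keep the example of \cite{FMNZ}. Let $v=e_3$ and
$w=e_2$, and let $\U$ consist of $(1,\pm1,0)$, $(1,\pm1,1)$, and
$\varepsilon^{1/p}(1,0,2)$. Then
\begin{align*}
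 F&=4\cdot2^p+(4^p+2\cdot3^p+2^p+2)\varepsilon,
 & F_{vw}&=4+\varepsilon,\\
 F_v&=4\cdot2^p+4\varepsilon,
 & F_w&=4+2(1+2^p)\varepsilon,
\end{align*}
and so
\[
 FF_{vw}-F_vF_w=4(2\cdot3^p-4^p-2)\varepsilon+O(\varepsilon^2).
\]
The coefficient of $\varepsilon$ is positive, because
$(4/3)^p+2\cdot3^{-p}$ is strictly convex in $p$ and equals $2$ at $p=1$
and $p=2$. Thus \eqref{eq:rayleigh} fails for small $\varepsilon>0$.
\end{proof}

\subsection{The weak inequality in dimension three}

An equivalent form of the next lemma is proved in \cite{FMNZ} by calculus,
separately for the possible orderings of the variables. Concavity treats
all the orderings together.

\begin{lemma}\label{lem:three}
Let $0<p\leq1$ and $a\in\R^3$. For $\{i,j,k\}=\{1,2,3\}$, put
\[
 A_i=\tfrac12\bigl(|a_i-a_j|^p+|a_i-a_k|^p-|a_j-a_k|^p\bigr).
\]
Then $|\langle a,y\rangle|^p\leq\sum_iA_i|y_i|^p$ whenever
$y_1+y_2+y_3=0$.
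\end{lemma}

\begin{proof}
Since $p\leq1$, each $A_i$ is nonnegative. Let
$G(y)=(\sum_iA_i|y_i|^p)^{1/p}$. The three lines $y_k=0$ divide the plane
$y_1+y_2+y_3=0$ into six sectors. On these lines
$G(y)=|\langle a,y\rangle|$, because $A_i+A_j=|a_i-a_j|^p$. Write any $y$
as $y'+y''$, with $y'$ and $y''$ on the two rays bounding its sector. No
coordinate changes sign within a sector, so the reverse Minkowski
inequality for $p\leq1$ gives
\[
 G(y)\geq G(y')+G(y'')
 =|\langle a,y'\rangle|+|\langle a,y''\rangle|
 \geq|\langle a,y\rangle|.\qedhere
\]
\end{proof}

From here, \cite{FMNZ} uses an integral representation to reduce the
theorem to the case $p=1$, proved in \cite{FMMZ}. We average
Lemma~\ref{lem:three} instead. The square that appears is a distance
covariance in the sense of \cite{SRB,Lyons}. For a probabilistic approach
to the case $p=1$, see also \cite{ADS}.

\begin{proof}[Proof of the positive part of Theorem~\ref{thm:det-weak}]
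Appending the vectors of $\W$ one at a time, we need only prove
\eqref{eq:rayleigh}. If $w$ is a multiple of $v$, then $F_{vw}=0$.
Otherwise, after a linear map, $v=e_3$ and $w=e_2$. By continuity and
homogeneity, we may assume that $u_i=x_i(1,a_i,b_i)$, where the weights
$m_i=|x_i|^p$ are positive and $F_{vw}=\sum_im_i=1$.

Let $i,j,k$ be independent random indices with distribution
$(m_1,\dots,m_N)$. Choose vectors $\xi_1,\dots,\xi_N$ as in
\eqref{eq:schoenberg}, and likewise $\eta_1,\dots,\eta_N$ for the numbers
$b_1,\dots,b_N$. Translate them so that $\E\xi_i=0$ and $\E\eta_i=0$. By
\eqref{eq:variance}, $F_v=\E\|\xi_i\|^2$ and $F_w=\E\|\eta_i\|^2$, while
\[
 F=\tfrac16\,\E\bigl|a_i(b_j-b_k)+a_j(b_k-b_i)+a_k(b_i-b_j)\bigr|^p.
\]
Apply Lemma~\ref{lem:three} to $(a_i,a_j,a_k)$ and
$y=(b_j-b_k,b_k-b_i,b_i-b_j)$. The three resulting terms have the same
expectation, and the first coefficient is
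$\langle\xi_j-\xi_i,\xi_k-\xi_i\rangle$. Averaging first over $i$, we obtain
\begin{align*}
 F&\leq\tfrac12\,\E\bigl[\langle\xi_j-\xi_i,\xi_k-\xi_i\rangle\,
       \|\eta_j-\eta_k\|^2\bigr]\\
  &=\tfrac12\,\E\bigl[(F_v+\langle\xi_j,\xi_k\rangle)\,
       \|\eta_j-\eta_k\|^2\bigr]\\
  &=F_vF_w-\E\bigl[\langle\xi_j,\xi_k\rangle
       \langle\eta_j,\eta_k\rangle\bigr]
   =F_vF_w-\bigl\|\E[\xi_j\otimes\eta_j]\bigr\|^2\leq F_vF_w.
\end{align*}
Since $F_{vw}=1$, this is \eqref{eq:rayleigh}.
\end{proof}

\end{document}
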